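\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bW}{\mathbb W}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sS}{\mathscr S}
\newcommand{\sU}{\mathscr U}
\newcommand{\cE}{\mathcal E}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfK}{\mathsf K}
\newcommand{\tri}{\triangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Skein and cluster algebras over polynomial ground rings]{Skein and cluster algebras of walled surfaces over polynomial ground rings}
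\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi, Kano and Yuasa identified the boundary-localized skein algebra of a walled surface with a quantum cluster algebra with coefficients, assuming taut walls and at least two marked points. We remove both assumptions and show that these algebras equal the quantum upper cluster algebra. We then ask which coefficients and frozen variables have to be inverted. For the upper cluster algebra, none do. For the cluster algebra, principal coefficients never do, and for walls without crossings we give a necessary and sufficient topological condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Skein realization of quantum cluster algebras with coefficients}
Let $\Sigma$ be a marked surface without punctures. Muller \cite{Mul} showed that its ideal arcs, viewed in a Kauffman bracket skein algebra, are the cluster variables of a quantum cluster algebra. When there are at least two marked points, he proved that this algebra, its upper cluster algebra and the boundary-localized skein algebra coincide.

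Ishibashi, Kano and Yuasa \cite{IKY} brought coefficients into this picture. They draw on $\Sigma$ a system $\bW$ of labeled curves, called walls. A strand that passes a wall labeled $j$ picks up parameters $z_{j,\pm}$. Their main theorem compares the resulting skein algebra $\sS^q_{\Sigma,\bW}$ with a quantum cluster algebra $\sA^q_{\Sigma,\bW}$.

\begin{thm}[\cite{IKY}]
If $\bW$ is taut and $\Sigma$ has at least two marked points, then $\sA^q_{\Sigma,\bW}=\sS^q_{\Sigma,\bW}[\partial^{-1}]$.
\end{thm}

Neither hypothesis is needed, and the upper cluster algebra $\sU^q_{\Sigma,\bW}$ can be added.

\begin{thm}\label{thm:main}
For every walled surface, $\sS^q_{\Sigma,\bW}$ is an Ore domain and carries an exchange pattern, which is that of \cite{IKY} when $\bW$ is taut. We have
\[
\sA^q_{\Sigma,\bW}=\sS^q_{\Sigma,\bW}[\partial^{-1}]=\sU^q_{\Sigma,\bW}.
\]
\end{thm}

\subsection{Non-invertible coefficients and frozen variables}
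These statements invert every parameter and every boundary arc. Degenerations and partial compactifications require smaller ground rings, and the equality $\sA=\sU$ is known to depend on this choice \cite{BMS}. Choose a set $Z$ of parameters that are \emph{not} inverted and a set $\cE$ of boundary arcs that \emph{are} inverted. This gives algebras
\[
\sA(Z,\cE)\subset\sS(Z,\cE)\subset\sU(Z,\cE),
\]
defined in Section~\ref{sec:rings}. Theorem~\ref{thm:main} is the case where $Z=\emptyset$ and $\cE$ is the set $\partial$ of all boundary arcs.

\begin{thm}\label{thm:upper}
For every walled surface and all $Z$ and $\cE$, we have $\sS(Z,\cE)=\sU(Z,\cE)$.
\end{thm}

The first inclusion is more delicate. A wall $\gamma$ has two shifts $\gamma_\pm$, obtained by sliding its ends off the marked points. Let $\Gamma_Z$ consist of the shifts $\gamma_\epsilon$ for which $\gamma$ has a label $j$ with $z_{j,\epsilon}\in Z$.

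\begin{thm}\label{thm:principal}
If $\Gamma_Z$ consists of pairwise disjoint arcs, then
\[
\sA(Z,\partial)=\sS(Z,\partial)=\sU(Z,\partial).
\]
In particular, for every $\Sigma$ and every triangulation, the quantum cluster algebra with principal coefficients $y_1,\dots,y_n$ equals its upper cluster algebra over the polynomial ring $\bZ[q^{\pm1/2}][y_1,\dots,y_n]$.
\end{thm}

\subsection{Walls without crossings}
Now let $Z=\{z_{j,+},z_{j,-}\mid j\in J_0\}$ for a set $J_0$ of labels. Suppose that the walls with these labels form a set $\sfC_0$ of pairwise disjoint, pairwise non-isotopic interior ideal arcs and non-contractible loops. The other walls are arbitrary.

Cutting $\Sigma$ along $\sfC_0$ gives the \emph{chambers}. For a chamber $C$, let $r(C)$ be the number of its boundary arcs that belong to $\cE$, doubled if $C$ has positive genus. For a simple loop $\zeta$ transverse to $\sfC_0$, let $r(\zeta)$ be the sum of $r(C)$ over the distinct chambers it meets. Let $\widehat\Sigma$ be obtained by cutting $\Sigma$ along the closed walls in $\sfC_0$ and capping the new circles with discs.

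\begin{thm}\label{thm:criterion}
In this situation, $\sA(Z,\cE)=\sS(Z,\cE)$ if and only if the following hold.
\begin{enumerate}
\item[(a)] Every closed wall in $\sfC_0$ is adjacent to a chamber with $r\ge2$.
\item[(b)] Every non-contractible simple loop with $r=0$ is isotopic to a wall in $\sfC_0$.
\item[(c)] Every simple loop with $r=1$ is zero in $H_1(\widehat\Sigma;\bZ/2)$.
\end{enumerate}
\end{thm}

By (a), the loops in (c) avoid the closed walls, so (c) makes sense.

\begin{cor}\label{cor:examples}
\begin{enumerate}
\item For any $\bW$, the equality $\sA(\emptyset,\cE)=\sS(\emptyset,\cE)$ holds exactly when $|\cE|\ge2$, or $|\cE|=1$ and $\Sigma$ has positive genus, or $\Sigma$ is a disc.
\item Let the walls be the interior arcs of a triangulation, and let $Z$ contain all parameters. Then $\sA(Z,\cE)=\sS(Z,\cE)$ exactly when every cycle of the dual graph passes through at least two triangles with a side in $\cE$.
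\end{enumerate}
\end{cor}

Thus the double principal coefficients of \cite{IKY}, unlike the principal ones, must sometimes be inverted. With one marked point, the equality in (2) always fails. Together with condition (a), this shows that neither ``disjoint'' nor ``arcs'' can be dropped from Theorem~\ref{thm:principal}.

\subsection{Earlier work and a remaining problem}
For $q=1$, one marked point and invertible coefficients, \c{C}anak\c{c}\i, Lee and Schiffler \cite{CLS} proved that loops lie in the cluster algebra. Lemma~\ref{lem:two} is a quantum relative of their identities. Huang and Wang \cite{HW} recently identified reduced skein algebras of quasi-triangulable surfaces with generalized quantum cluster algebras. They invert all boundary arcs, adjoin peripheral loops as coefficients, and refer to \cite{Mul,LY} for the unpunctured case. The coefficient-free equality of the skein and upper cluster algebras also follows from the theta basis theorem of Mandel and Qin \cite{MQ}. For normalized coefficients, Theorem~\ref{thm:upper} can be deduced from \cite{MQ} and the valuative independence theorem of \cite{CMMM}.

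We claim no priority for these special cases, although our proofs do not rely on them. To our knowledge, Theorems~\ref{thm:principal} and~\ref{thm:criterion} are new even at $q=1$. For unpunctured surfaces, they address the request in \cite[Problem 6.3]{BMS} for conditions ensuring $\sA=\sU$ over a given ground ring.

Several tools are borrowed. Rescaling by intersection numbers is due to Fomin and Thurston \cite{FT}. Cutting a strand against the boundary is the sticking trick used in \cite{IKY}, and we organize it by L\^e's states \cite{Le,LY}. The leading terms and valuations of Section~\ref{sec:degree} are modeled on \cite{AF,MS}.

One problem remains open here: outside the settings of Theorems~\ref{thm:principal} and~\ref{thm:criterion}, notably when non-inverted walls cross, we have no criterion for $\sA(Z,\cE)=\sS(Z,\cE)$.

\subsection*{Organization of the paper}
Section~\ref{sec:skein} constructs a basis of the skein algebra for arbitrary walls. Section~\ref{sec:cluster} defines the seeds and the ground rings. Section~\ref{sec:comparison} proves the theorems above. The proof of one proposition on intersection numbers is deferred to Section~\ref{sec:degree}.

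\subsection*{Notation on marked surfaces}
The surface $\Sigma$ is compact, connected and oriented, with non-empty boundary. The finite set $M\subset\partial\Sigma$ meets every boundary circle, and discs with $|M|\le2$ are excluded. We use the same letter for a component of $\partial\Sigma\setminus M$ and for the boundary arc parallel to it. A \emph{multicurve} is an isotopy class of collections of non-contractible simple loops and ideal arcs that are disjoint outside $M$.

An \emph{$\mathcal X$-curve} is a simple loop or an embedded arc with ends in $\partial\Sigma\setminus M$. It is \emph{trivial} if it bounds or cuts off an unmarked disc. A \emph{family} is a finite multiset of $\mathcal X$-curves, and a \emph{lamination} is a family of disjoint ones. The geometric intersection number $i(\cdot,\cdot)$ ignores points of $M$ and is extended additively.

We put $\bZ_q=\bZ[q^{\pm1/2}]$, and write $\doteq$ for equality up to a unit of the ground ring.

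\section{Skein algebras of walled surfaces}\label{sec:skein}

\subsection{Walled surfaces and skein relations}
Muller's algebra $\sS_\Sigma$ is spanned over $\bZ_q$ by the classes $[D]$ of link diagrams with ends in $M$. One imposes the Kauffman relation, the value $-q^2-q^{-2}$ for a trivial loop, and the value $0$ for a monogon. Changing the elevations of the ends at a marked point multiplies a diagram by a power of $q^{1/2}$. The product is superposition.

The algebra is graded by the number of ends at each marked point, and boundary arcs $q$-commute with homogeneous elements.

\begin{thm}[{\cite[Lemma 4.1, Theorems 6.14, 7.9 and 9.8]{Mul}}]\label{thm:Muller}
\leavevmode
\begin{enumerate}
\item Multicurves form a basis of $\sS_\Sigma$. This also holds if unmarked boundary circles are allowed.
\item Inverting the arcs of a triangulation $\tri$ embeds $\sS_\Sigma$ in a quantum torus $\bT^\tri$. These tori come from quantum seeds with matrices $(\ve^\tri,\Pi^\tri)$, and flips are mutations.
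\item If $|M|\ge2$, then $\sS_\Sigma[\partial^{-1}]=\bigcap_\tri\bT^\tri$.
\end{enumerate}
\end{thm}

The localization $\sS_\Sigma[\partial^{-1}]$ has a basis of \emph{weighted multicurves}, in which boundary arcs may have negative multiplicity. The Laurent monomials of $\bT^\tri$ are likewise integer combinations of arcs. We extend $i(\cdot,\mu)$ linearly to both.

If a multicurve $\lambda$ occurs in $[D]$ and $\gamma$ is an $\mathcal X$-curve, then resolving the crossings of $D$ shows that
\begin{equation}\label{eq:bound}
i(\lambda,\gamma)\le|D\cap\gamma|,\qquad i(\lambda,\gamma)\equiv|D\cap\gamma|\pmod2 .
\end{equation}
The inequality also holds when $\gamma$ is an ideal arc.

A \emph{wall system} $\bW=(\sfC,J,\ell)$ is a finite set $\sfC$ of simple loops and simple arcs with ends in $M$, in general position, together with a labeling $\ell\colon\sfC\to J$. It is \emph{taut} if no wall bounds a disc or a monogon and no two walls bound a bigon. We do not assume this. The \emph{positive side} of an end of a wall faces the boundary interval that begins at its marked point, for the boundary orientation. The other side is negative.

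Put $\bZ_{q,\bW}=\bZ_q[z_{j,\pm}^{\pm1}\mid j\in J]$. The algebra $\sS^q_{\Sigma,\bW}$ of \cite{IKY} is spanned over $\bZ_{q,\bW}$ by diagrams transverse to the walls, up to isotopies that preserve the walls. Its relations are Muller's together with the following, for a wall labeled $j$.
\begin{enumerate}
\item[(W1)] If $D'$ is obtained by removing a bigon between $D$ and the wall, then $D=z_{j,+}z_{j,-}D'$.
\item[(W2)] If a strand of $D$ starts on side $\epsilon$ of an end of the wall and immediately crosses it, then $D=z_{j,\epsilon}D'$. Here the strand of $D'$ starts on the other side and does not cross.
\item[(W3)] A strand passes freely over a crossing of two walls.
\end{enumerate}

\subsection{Basis of the skein algebra}
For an arc wall $\gamma$, let $\gamma_\epsilon$ be the $\mathcal X$-curve obtained by sliding both ends slightly to side $\epsilon$. For a closed wall put $\gamma_\pm=\gamma$. For $z=z_{j,\epsilon}$ let $\mu_z$ be the family $\{\gamma_\epsilon\mid\ell(\gamma)=j\}$. Define
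\[
w(\lambda)=\prod_z z^{\,i(\lambda,\mu_z)/2},\qquad B_\lambda=w(\lambda)[\lambda]\in\sS_\Sigma[z^{\pm1/2}],
\]
where all the square roots are adjoined as central variables.

For a diagram $D$, let $n_\epsilon(D,\gamma)$ be the number of its intersections with a sufficiently small shift $\gamma_\epsilon$. It counts the interior crossings of $D$ with $\gamma$, together with the pairs of ends at a common marked point in which the end of $D$ is on side $\epsilon$ of the end of $\gamma$.

\begin{prop}\label{prop:basis}
The assignment $D\mapsto\prod_{\gamma,\epsilon}z_{\ell(\gamma),\epsilon}^{\,n_\epsilon(D,\gamma)/2}\,[D]$ embeds $\sS^q_{\Sigma,\bW}$ as a subalgebra of $\sS_\Sigma[z^{\pm1/2}]$. The image is the free $\bZ_{q,\bW}$-module on the $B_\lambda$.
\end{prop}

\begin{proof}
The move (W1) lowers both $n_+$ and $n_-$ by $2$. The move (W2) lowers $n_\epsilon$ by $2$ and fixes $n_{-\epsilon}$. The other relations change neither number. Both numbers are additive under superposition, so the assignment is a homomorphism.

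A generic isotopy of a crossingless diagram is a sequence of moves (W1)--(W3) and isotopies preserving the walls. It therefore changes the class of the diagram by a unit. Hence one representative of each multicurve suffices to span $\sS^q_{\Sigma,\bW}$. By the parity in \eqref{eq:bound}, their images are unit multiples of the $B_\lambda$, which are linearly independent.
\end{proof}

We identify $\sS^q_{\Sigma,\bW}$ with its image from now on.

\begin{lem}\label{lem:shift}
Let $D$ represent a multicurve $\lambda$ and be in minimal position with a non-contractible wall $\gamma$. Then $n_\pm(D,\gamma)=i(\lambda,\gamma_\pm)$. In particular,
\[
i(\lambda,\gamma_+)+i(\lambda,\gamma_-)=2i(\lambda,\gamma)+d_\gamma(\lambda),
\]
where $d_\gamma(\lambda)$ counts the pairs of ends of $\lambda$ and $\gamma$ at a common marked point.
\end{lem}

\begin{proof}
In the universal cover, lifts of $\gamma$ and of a component of $D$ cross at most once, and they do not cross if they share an endpoint. If they share both endpoints, then the lift of $D$ is on the positive side at one and on the negative side at the other. So lifts of $D$ and $\gamma_\pm$ meet at most once, and there are no bigons.
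\end{proof}

For taut $\bW$, the basis webs of \cite{IKY} are represented by multicurves forming no bigon with any wall. By the lemma, they are exactly the $B_\lambda$.

\section{Cluster algebras from walled surfaces}\label{sec:cluster}

\subsection{The exchange pattern}
Put $A_\alpha=B_\alpha$ for an ideal arc $\alpha$. Let $\bT^\tri_\bW$ be the quantum torus over $\bZ_{q,\bW}$ generated by the $A_\alpha$ with $\alpha\in\tri$. By Theorem~\ref{thm:Muller}(2) and the parity in \eqref{eq:bound}, the algebra $\sS^q_{\Sigma,\bW}$ lies between this torus and its polynomial subalgebra. It is thus an Ore domain with the same skew-field of fractions. This property is quoted in \cite{IKY} from a forthcoming paper.

Let $\kappa'$ be the flip of $\kappa\in\tri$. Rescaling Muller's exchange relation gives the quantum exchange relation for $A_\kappa A_{\kappa'}$, with coefficients
\begin{equation}\label{eq:p}
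p_\kappa^\pm=w(\kappa)w(\kappa')\prod_{\beta\in\tri}w(\beta)^{-[\pm\ve_{\kappa\beta}]_+},
\qquad\text{so that}\qquad
\frac{p^+_\kappa}{p^-_\kappa}=\prod_{\beta\in\tri}w(\beta)^{-\ve_{\kappa\beta}} .
\end{equation}
These are monomials in the $z$, by \eqref{eq:bound}.

The flip interchanges $p^+_\kappa$ and $p^-_\kappa$. For $\alpha,\beta\ne\kappa$, matrix mutation adds $\ve_{\alpha\kappa}[\sigma\ve_{\kappa\beta}]_+$ to $\ve_{\alpha\beta}$, where $\sigma$ is the sign of $\ve_{\alpha\kappa}$. Hence the flip multiplies $p_\alpha^+/p_\alpha^-$ by $(p_\kappa^{\sigma})^{\ve_{\alpha\kappa}}$. These are the mutation rules for non-normalized coefficients, so we have an exchange pattern. For taut $\bW$ it has the same cluster variables as the pattern of \cite{IKY}, and therefore the same coefficients.

\subsection{Ground rings}\label{sec:rings}
\begin{dfn}
Let $R\subset\bZ_{q,\bW}$ be generated over $\bZ_q$ by all parameters and by the inverses of those outside $Z$.
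\begin{itemize}
\item $\sA(Z,\cE)$ is the $R$-algebra generated by all $A_\alpha$ and by the $A_E^{-1}$ with $E\in\cE$.
\item $\sS(Z,\cE)$ is the $R$-span of the $B_\lambda$, where only arcs of $\cE$ may have negative multiplicity in $\lambda$.
\item $\sU(Z,\cE)=\bigcap_\tri\bT^\tri(Z,\cE)$. Here $\bT^\tri(Z,\cE)$ is the $R$-span of the Laurent monomials in $(A_\alpha)_{\alpha\in\tri}$ whose exponents are non-negative at the boundary arcs outside $\cE$.
\end{itemize}
For $Z=\emptyset$ and $\cE=\partial$ these are $\sA^q_{\Sigma,\bW}$, $\sS^q_{\Sigma,\bW}[\partial^{-1}]$ and $\sU^q_{\Sigma,\bW}$.
\end{dfn}

By \eqref{eq:bound}, $\sS(Z,\cE)$ is an algebra. It is generated by $\sA(Z,\cE)$ and the elements $B_\zeta$ for simple loops $\zeta$.

\begin{rem}\label{rem:families}
These definitions, and the proofs of Theorems~\ref{thm:upper} and~\ref{thm:principal}, use the walls only through the families $\mu_z$. They apply to any assignment of families to variables, in particular to the multi-laminations of \cite{FT}. Principal coefficients correspond to one variable $y_\kappa$ for each interior arc $\kappa$ of a triangulation, with $\mu_{y_\kappa}=\{\kappa_+\}$. These arcs are pairwise disjoint.
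\end{rem}

\section{Comparison of skein and cluster algebras}\label{sec:comparison}

\subsection{The upper cluster algebra}
Let $0\ne f\in\sS_\Sigma[\partial^{-1}]$ and let $\mu$ be a family. Write $\deg_\mu f$ for the maximum of $i(\cdot,\mu)$ over the weighted multicurves occurring in $f$. Write $v_{\tri,\mu}(f)$ for its maximum over the Laurent monomials occurring in $f\in\bT^\tri$. The following is proved in Section~\ref{sec:degree}.

\begin{prop}\label{prop:degree}
We have $\deg_\mu f=\max_\tri v_{\tri,\mu}(f)$. If $\mu$ is a lamination, every triangulation attains the maximum.
\end{prop}

\begin{lem}\label{lem:pole}
The least multiplicity of a boundary arc $E$ among the weighted multicurves of $f$ equals the least exponent of $E$ in any Laurent expansion of $f$.
\end{lem}

\begin{proof}
Let $\gamma$ be the frontier of a regular neighborhood of the closure of $E$, and let $d$ count ends at the endpoints of $E$. The only ideal arc inside this neighborhood is $E$. So $i(\alpha,\gamma)=d(\alpha)$ for arcs $\alpha\ne E$, while $i(E,\gamma)=0$ and $d(E)=2$. Thus $i(\cdot,\gamma)$ equals $d$ minus twice the multiplicity of $E$. Since $d$ is a grading, we may assume that $f$ is homogeneous and apply Proposition~\ref{prop:degree} to $\gamma$.
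\end{proof}

\begin{lem}\label{lem:free}
The equality $\sS_\Sigma[\partial^{-1}]=\bigcap_\tri\bT^\tri$ also holds when $|M|=1$.
\end{lem}

\begin{proof}
Add a second marked point $p'$ to get a surface $\Sigma'$. The boundary arc $b$ of $\Sigma$ becomes an interior arc, which cuts off a triangle with boundary sides $E$ and $E'$. The algebra $\sS_\Sigma$ is the part of $\sS_{\Sigma'}$ of degree zero at $p'$.

Take $f\in\bigcap_\tri\bT^\tri$, fix $\tri$, and choose $n$ such that $b^nf$ is polynomial in $b$. Then $b^nf$ is a Laurent polynomial for $\tri\cup\{E,E'\}$ and for each of its flips. For the flip at $b$, this holds because $b$ is Laurent in the flipped cluster. By \cite[Theorem 5.1]{BZ}, an element that is Laurent in a quantum seed and in all adjacent seeds is Laurent in every seed. So $b^nf\in\sS_{\Sigma'}[\partial^{-1}]$ by Theorem~\ref{thm:Muller}(3).

Its expansion involves neither $E$ nor $E'$. Hence it lies in $\sS_{\Sigma'}$ by Lemma~\ref{lem:pole}, and it has degree zero at $p'$. Thus $b^nf\in\sS_\Sigma$.
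\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
An element of either algebra can be written uniquely as $F=\sum_n f_n\prod_z z^{n_z/2}$, with $f_n$ in the skew-field of $\sS_\Sigma$. It lies in $\sS(Z,\cE)$ if and only if each $f_n$ lies in $\sS_\Sigma[\partial^{-1}]$ and each weighted multicurve $\lambda$ of $f_n$ satisfies:
\begin{enumerate}
\item[(i)] boundary arcs outside $\cE$ have non-negative multiplicity in $\lambda$;
\item[(ii)] $i(\lambda,\mu_z)\equiv n_z\pmod 2$ for all $z$;
\item[(iii)] $i(\lambda,\mu_z)\le n_z$ for $z\in Z$.
\end{enumerate}
It lies in $\sU(Z,\cE)$ if and only if, for all $\tri$, each $f_n$ lies in $\bT^\tri$ and its Laurent monomials satisfy (i)--(iii).

The two membership conditions on $f_n$ agree by Theorem~\ref{thm:Muller}(3) and Lemma~\ref{lem:free}. The two versions of (i) agree by Lemma~\ref{lem:pole}. Those of (ii) agree because $i(\cdot,\mu_z)$ modulo $2$ is a grading. Those of (iii) agree by Proposition~\ref{prop:degree}.
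\end{proof}

\subsection{Cutting loops into arcs}\label{sec:cut}
Fix $Z$ and $\cE$, and write $\sA=\sA(Z,\cE)$. Delete the trivial curves from the $\mu_z$ and fix representatives of the others. For a diagram $D$ transverse to them, put
\[
\br D=\prod_z z^{|D\cap\mu_z|/2}[D].
\]
This bracket is multiplicative and satisfies the Kauffman relation. If $D$ represents a multicurve $\lambda$, then $\br D\in RB_\lambda$. If moreover $D$ is in minimal position with each curve of $\Gamma_Z$, then $\br D\doteq B_\lambda$. In particular, $\br D\in\sA$ for every crossingless arc or contractible simple loop $D$.

Along each $E\in\cE$ reserve a thin half-disc with diameter $E$, which the curves of the $\mu_z$ meet in vertical segments. A \emph{free diagram} $T$ is a disjoint union of simple loops and arcs outside the half-discs, with ends on their semicircles. We say that these ends lie on $E$.

A \emph{state} $s$ gives each end a sign. The diagram $T^s$ is obtained by joining each end by a straight chord to the right corner if its sign is $+$, and to the left corner if it is $-$. Two chords cross exactly when a $+$ lies to the left of a $-$. Over-crossings are determined by a chosen height order on the ends. Let $V(T)$ be the $R$-span of all $\br{T^s}$.

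An \emph{access path} runs from $T$ to some $E\in\cE$. It is embedded, avoids $\Gamma_Z$, and meets $T$ only at its initial point. To \emph{cut} $T$ along it, we break $T$ at that point and extend the loose ends along the two sides of the path.

\begin{lem}\label{lem:states}
\begin{enumerate}
\item Changing the height order changes $\br{T^s}$ by a unit and by an $R$-combination of the $\br{T^{s'}}$, where $s'$ has the same number of plus signs as $s$ and fewer crossings. In particular $V(T)$ does not depend on the heights.
\item $V(T_1\sqcup T_2)$ is spanned by $V(T_1)V(T_2)$.
\item If $T'$ is obtained by cutting $T$ along an access path to $E$, then
\[
A_E\br{T^s}\in R\br{T'^{\,s,+-}}+R\br{T'^{\,s,-+}},
\]
where the last two signs belong to the two new ends, which are placed highest.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to exchange two consecutive heights. If the two chords do not cross, only elevations change. Otherwise apply the Kauffman relation to both diagrams at this crossing, and eliminate the smoothing that joins the two ends to each other. In the other smoothing, the two ends trade corners. Each of the two bent chords lies entirely above or entirely below any other chord, so it can be straightened. Straightening does not increase the intersections with any vertical segment. The resulting state has a pair $+\cdots-$ replaced by $-\cdots+$, so it has fewer crossings. Now use induction on the number of crossings.

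(2) Place all ends of $T_1$ above those of $T_2$.

(3) Resolve the crossing of the two new chords in $T'^{\,s,+-}$. One smoothing is $T'^{\,s,-+}$. The other is $T^s$ together with an arc parallel to $E$ lying above it. This arc meets each vertical segment once, so its bracket is $A_E$ up to a unit.
\end{proof}

Call a free arc $\beta$ \emph{good} if $V(\beta)\subset\sA$. By the lemma:
\begin{equation}\label{eq:principle}
\text{if successive cuts turn $T$ into a union of good arcs, then }V(T)\subset\sA.
\end{equation}
An arc with ends on different boundary intervals is good, since none of its four diagrams has a crossing.

Suppose instead that both ends of $\beta$ lie on $E$. Its \emph{closure} $\hat\beta$ is the simple loop obtained by joining the ends along the semicircle. Only $\beta^{+-}$ has a crossing, and resolving it gives
\begin{equation}\label{eq:closure}
\br{\beta^{+-}}\doteq A_E\br{\hat\beta}+c\,\br{\beta^{-+}},\qquad c\in R .
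\end{equation}
Hence $\beta$ is good if and only if $\br{\hat\beta}\in\sA$.

\begin{lem}\label{lem:two}
Let a simple loop $\zeta$ have two disjoint access paths. If they end on different intervals, or if they leave $\zeta$ on opposite sides, then $\br\zeta\in\sA$.
\end{lem}

\begin{proof}
Cut along both paths. If they end on different intervals, both resulting arcs are good.

Otherwise we obtain four ends on one interval $E$. Since the paths leave on opposite sides, one arc $\beta$ joins the first end to the third, and the other arc $\beta'$ joins the second to the fourth. By Lemma~\ref{lem:states}(3), $A_E^2\br\zeta$ is a combination of the four states $(\pm,\mp,\pm,\mp)$, where the two pairs of signs are independent. Each has two plus signs and at most three crossings.

Now change the heights so that $\beta$ lies above $\beta'$. By Lemma~\ref{lem:states}(1), the state $(+,+,-,-)$ cannot appear, because it has four crossings. So $A_E^2\br\zeta$ is a combination of products of two crossingless arcs and of the two products
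\[
\br{\beta^{+-}}\br{\beta'^{-+}},\qquad \br{\beta^{-+}}\br{\beta'^{+-}}.
\]
By \eqref{eq:closure}, the first lies in $\sA+RA_E\br{\hat\beta}\br{\beta'^{-+}}$. The loop $\hat\beta$ crosses the arc $\beta'^{-+}$ exactly once. Both smoothings of this crossing are crossingless arcs, so the first product lies in $\sA$. The second is treated in the same way.
\end{proof}

\begin{cor}\label{cor:linked}
Let $\beta$ have both ends on $E$. Suppose that a free arc $\delta$, disjoint from $\beta$ and $\Gamma_Z$, has exactly one end between the ends of $\beta$. Then $\beta$ is good.
\end{cor}

\begin{proof}
Push $\hat\beta$ slightly off the semicircle. It crosses $\delta$ once, and the two halves of $\delta$, moved slightly apart, are access paths on opposite sides.
\end{proof}

\subsection{Principal coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:principal}]
Here $\cE=\partial$. Enlarge $\Gamma_Z$ to a system $\Gamma$ of disjoint arcs that cuts $\Sigma$ into discs, and call these arcs \emph{leaves}. The added leaves carry no variable.

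\emph{Step 1: every free arc $\beta$ disjoint from $\Gamma$ is good.} We may assume that both ends lie on one interval $E$. Let $I$ be the segment between them. We use induction on the number $k$ of ends of leaves in $I$. If some leaf has exactly one end in $I$, apply Corollary~\ref{cor:linked} to a parallel copy of that leaf.

Otherwise every leaf with an end in $I$ has both ends in $I$. Start at the left end of $\beta$, head into $I$, and follow the boundary of the complementary disc that contains $\beta$. This path alternates between subsegments of $I$, all traversed to the right, and leaves with both ends in $I$. It continues in this way until it reaches the right end of $\beta$. Within the disc, isotope $\beta$ to run alongside this path. If $k=0$, then $\hat\beta$ is contractible and we are done.

If $k>0$, cut $\beta$ at each intermediate subsegment of $I$. Every piece $\beta_1$ is parallel to a leaf with both ends in $I$. Let $\beta_2$ be the parallel copy of that leaf whose ends lie between the ends of the leaf. It is good by induction. The loops $\hat\beta_1$ and $\hat\beta_2$ are isotopic, and $\hat\beta_1$ meets every leaf at least as often as $\hat\beta_2$ does. So $\br{\hat\beta_1}\in R\br{\hat\beta_2}\subset\sA$. Thus each piece is good, and $\beta$ is good by \eqref{eq:principle}.

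\emph{Step 2: $B_\zeta\in\sA$ for every non-contractible simple loop $\zeta$.} Put $\zeta$ in minimal position with $\Gamma$. Choose one end of each leaf, and consider the point of $\zeta$ on that leaf nearest to this end. Cut $\zeta$ just before and just after the point, along two paths that follow the two sides of the leaf to the boundary. This separates off a hairpin around the leaf. The hairpin is good, because its closure is contractible.

The next point of $\zeta$ on the leaf can be treated in the same way, using the gaps left by these cuts. After all the points are treated, $\zeta$ has become a union of hairpins and arcs disjoint from $\Gamma$. By Step 1 and \eqref{eq:principle}, $B_\zeta\doteq\br\zeta\in\sA$.

This proves $\sA(Z,\partial)=\sS(Z,\partial)$. Theorem~\ref{thm:upper} and Remark~\ref{rem:families} give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
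The Ore property and the exchange pattern were obtained in Section~\ref{sec:cluster}. The equalities are the case $Z=\emptyset$ of Theorem~\ref{thm:principal}.
\end{proof}

\subsection{Walls without crossings: sufficiency}
In the rest of this section we use the setting of Theorem~\ref{thm:criterion}, and ``wall'' means an element of $\sfC_0$. The curves of $\Gamma_Z$ are taken to follow the walls outside small neighborhoods of $M$. Paths in a chamber that stay away from $M$ then avoid $\Gamma_Z$.

Assume (a)--(c). Let $\zeta$ be a non-contractible simple loop in minimal position with the walls, so that $\br\zeta\doteq B_\zeta$ by Lemma~\ref{lem:shift}. We show that $B_\zeta\in\sA$.

\smallskip
\emph{Case 1: the chambers met by $\zeta$ contain two intervals of $\cE$.} Choose an access path to the first interval. From the second interval, travel in its chamber until first reaching $\zeta$ or that path. In the latter case, continue alongside the path to $\zeta$. Lemma~\ref{lem:two} now applies.

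\smallskip
The next two cases use a common reduction. Let $\zeta$ meet a chamber $C$ that contains $E\in\cE$. Cut each component of $\zeta\cap C$ once, along an access path in $C$ to $E$. This can be done one component at a time. Indeed, the complementary regions beside a cut component reach $E$, and $C$ is connected, so some uncut component always borders a region that reaches $E$.

It suffices to show that each resulting arc $\beta$ is good. Either $\beta\subset C$, or $\beta\cap C$ consists of two segments running from $E$ to points $w_1,w_2$ on the walls bounding $C$.

Present $C$ as a rectangle with bottom side $E$ and with bands attached to the top side. Arrange that $w_1,w_2$, if present, lie on the top side in the gaps left by the feet of the bands. Isotope $\beta\cap C$ so that it meets the bands in parallel copies of their cores. In the rectangle, cut all arcs that run from top to top, outermost first. The resulting pieces are:
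\begin{itemize}
\item copies of the cores of the bands, extended vertically down to $E$;
\item if $\beta\not\subset C$, one arc $\beta_0$ that meets $C$ in the vertical segments below $w_1$ and $w_2$.
\end{itemize}
We choose the presentation, separately for each $\beta$, so that all these pieces are good.

\smallskip
\emph{Case 2: $\zeta$ meets a chamber $C$ of genus $g\ge1$ containing $E\in\cE$.} Let $C$ have $n$ boundary circles. Attach the feet of the bands in the order
\[
a\,b_1\cdots b_n\,a\,b_n\cdots b_1\;c_2d_2c_2d_2\cdots c_gd_gc_gd_g .
\]
This surface has genus $g$ and $n$ boundary circles. Each boundary circle contains a gap between the feet of $a$ and a gap outside them. By the classification of surfaces, we may therefore assume that exactly one of $w_1,w_2$ lies between the feet of $a$.

The ends of $\beta_0$ now alternate with those of the core of $a$. The ends of each core alternate with those of some other core. All the pieces are good by Corollary~\ref{cor:linked}.

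\smallskip
Cases 1 and 2 cover all loops with $r\ge2$. By (a) they cover the closed walls, and then (b) covers the loops with $r=0$.

\smallskip
\emph{Case 3: $r(\zeta)=1$.} The loop meets one planar chamber $C$ containing a single $E\in\cE$, and its other chambers have $r=0$. Every boundary circle of $C$ that does not contain $E$ is a closed wall. Otherwise it would carry a marked point, and a loop parallel to it would cross an ideal arc of $C$ exactly once, contrary to (c).

Use the order $b_1b_1b_2b_2\cdots$, with one band around each of these circles, and put $w_1,w_2$ in the last gap. The closure of each core is isotopic to a closed wall, so the cores are good.

The loop $\hat\beta_0$ has $r=1$, so by (c) it crosses each arc wall an even number of times. It meets the walls adjacent to $C$ only at $w_1$ and $w_2$. These must therefore be distinct points of a single wall, which has $C$ on one side only. Hence $\hat\beta_0$ can be isotoped out of $C$ across that wall, to a loop with $r=0$. By (b) it is contractible or isotopic to a closed wall, so $\beta_0$ is good. This proves sufficiency in Theorem~\ref{thm:criterion}.

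\subsection{Walls without crossings: necessity}
For a surface $P$, possibly disconnected or with unmarked boundary circles, let $\overline\sS_P$ be its skein algebra over $\bF_2$ at $q^{1/2}=1$. This algebra is commutative.

\begin{lem}\label{lem:character}
Let $P$ be connected and planar, with a boundary interval $E$. Choose $h\in\{1,2\}$ boundary circles that do not contain $E$. Let $\phi$ be the algebraic intersection number with $h$ arcs running from $E$ to these circles. There is a homomorphism $\chi\colon\overline\sS_P\to\bF_2[t^{\pm1}]$ such that:
\begin{itemize}
\item $\chi(E)=1$, and $\chi$ vanishes on the other boundary arcs;
\item every ideal arc is sent into $\bF_2[t^{-1}]$;
\item a loop is sent to $0$ if $\phi=0$, and to $t$ if $\phi=\pm1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $X=\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)\in SL_2(\bF_2[t])$ and $u=(1,0)^{\mathsf T}$. Send a loop $\zeta$ to $\operatorname{tr}X^{\phi(\zeta)}$. Send an arc $\alpha$ to $t^{1-h}\det(u,X^{\phi(\alpha)}u)$ if both its ends are endpoints of $E$, and to $0$ otherwise. The skein relations become the Pl\"ucker and trace identities for $SL_2$, whose signs disappear in characteristic $2$.

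For $|n|=0,1,2$ we have $\det(u,X^nu)=0,1,t$, respectively. Consider a simple arc with both ends on the circle containing $E$. Capping off all but one of the other circles gives an annulus, in which the arc is boundary-parallel. So each of the $h$ arcs contributes at most $1$ to $|\phi|$, and $|\phi|\le h$. Finally $|\phi(E)|=h$, while $\phi$ vanishes on the other boundary arcs of that circle.
\end{proof}

Let $\zeta$ be a non-contractible simple loop in minimal position with the walls, crossing them $N$ times in total. Let $\sfK$ be the set of walls it does not cross. Cut $\Sigma$ along $\sfK$, and let $\Sigma'$ be the union of the components that contain an interval of $\cE$. Let $\sB$ be the quotient of $\overline\sS_{\Sigma'}$ in which the copies of arc walls are zero, and the two copies of a closed wall are identified whenever both are present.

\begin{lem}\label{lem:reduce}
If $B_\zeta\in\sA$, then $\zeta$ is isotopic into $\Sigma'$, and in $\sB$ we have
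\[
m\zeta=G+G'.
\]
Here $m$ is a monomial in $\cE$, $G$ is a polynomial in ideal arcs, and $G'$ is a sum of multicurves that cross the walls fewer than $N$ times.
\end{lem}

\begin{proof}
For some monomial $m$ in $\cE$, the element $B_{m\cup\zeta}$ is an $R$-combination of products of cluster variables. Take the homogeneous part with the same numbers of ends as $m$, and then the coefficient of $w(m\cup\zeta)$. This writes $[m\cup\zeta]$ as a $\bZ_q$-combination of products $[\alpha_1]\cdots[\alpha_k]$ with
\[
\sum_l i(\alpha_l,\mu_z)\le i(m\cup\zeta,\mu_z)\qquad(z\in Z).
\]
Sum over $z\in Z$ and use Lemma~\ref{lem:shift}. The terms $d_\gamma$ cancel, so the arcs of each product cross the walls at most $N$ times in total.

Let $G$ be the sum of the terms whose arcs do not cross $\sfK$, and let $G'$ be the sum of the others. Every multicurve of $G'$ crosses $\sfC_0\setminus\sfK$ fewer than $N$ times. It does not cross $\sfK$, because $G'=[m\cup\zeta]-G$.

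Now pass to $\bF_2$ and $q^{1/2}=1$. Two multicurves of the cut surface give the same multicurve of $\Sigma$ only if they differ by exchanging the two copies of some walls. So the identity holds in the skein algebra of the cut surface, once these copies are identified. Set the arc walls of $\sfK$ to zero. The quotient is graded by the number of ends outside $\Sigma'$, and we take the part of degree zero. Then $G$ involves only arcs of $\Sigma'$. Since $m\zeta$ does not occur in $G'$, it occurs in $G$. Hence $\zeta$ is isotopic into $\Sigma'$, and the identity holds in $\sB$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:criterion}]
Assume $\sA(Z,\cE)=\sS(Z,\cE)$. A non-contractible loop with $r=0$ can be put in minimal position without entering new chambers. It then lies in a component of the cut surface outside $\Sigma'$. By Lemma~\ref{lem:reduce} it is also isotopic into $\Sigma'$, so it is parallel to a closed wall. This proves (b).

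For (a) and (c), we apply Lemma~\ref{lem:character} to one or two components of $\Sigma'$. The skein algebra of each other component is free over the polynomial ring generated by its boundary arcs and the loops parallel to its unmarked circles. It therefore has a non-zero quotient in which the walls on its boundary are $0$ and the arcs of $\cE$ are $1$. Let $\Lambda$ be the tensor product of these quotients. In each case we will obtain a homomorphism $\chi\colon\sB\to\Lambda[t^{\pm1}]$ with
\[
\chi(m\zeta)=t,\qquad \chi(G+G')\in\Lambda[t^{-1}],
\]
which contradicts Lemma~\ref{lem:reduce}.

Suppose that (a) fails for a closed wall, and let $\zeta$ be parallel to it. Then $N=0$ and $G'=0$. At least one chamber of $\Sigma'$ is adjacent to the wall, by Lemma~\ref{lem:reduce}. Each such chamber is planar and contains exactly one interval of $\cE$. Apply Lemma~\ref{lem:character} to it, choosing the one or two boundary circles that are copies of the wall. Every copy is sent to $t$, and all other walls are sent to $0$. This gives $\chi$.

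Suppose that (a) holds and that (c) fails for a loop $\zeta_0$. Let $C$ be the chamber with $r=1$ that it meets, and let $E\in\cE$ be the interval in $C$. If $C$ has a marked boundary circle not containing $E$, let $\zeta$ be parallel to that circle. Again $N=0$, and Lemma~\ref{lem:character} for this circle gives $\chi$.

Otherwise $C$ becomes a disc in $\widehat\Sigma$. By (b), so does every other chamber met by $\zeta_0$. Since $\zeta_0$ is homologically non-trivial, the dual graph of these chambers has an embedded cycle, say of length $N$. Gluing the chambers of the cycle along its $N$ walls gives a planar surface $P$ that becomes an annulus in $\widehat\Sigma$. Let $\zeta\subset P$ follow the cycle, crossing each of these walls once. By (b), $P$ contains $C$.

Apply Lemma~\ref{lem:character} to $P$, choosing the marked circle that does not contain $E$. A loop of $P$ with $\phi\ne0$ crosses all $N$ walls of the cycle, so no such loop occurs in $G'$. This gives $\chi$ in the last case.
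\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For (1), take $\sfC_0=\emptyset$, so that $\Sigma$ is the only chamber. If $r(\Sigma)\le1$, conditions (b) and (c) hold only for a disc.

For (2), the chambers are triangles. Every non-contractible loop meets all triangles of some cycle of the dual graph, so the stated condition implies (b) and (c). Conversely, a triangle on a cycle has at most one boundary side. A cycle violating the condition therefore gives a loop with $r\le1$ that crosses a wall exactly once. This loop violates (b) or (c).
\end{proof}

\section{Intersection numbers and Laurent expansions}\label{sec:degree}

We prove Proposition~\ref{prop:degree}, using two standard facts.

The first is the theory of normal coordinates. Curve systems without trivial components are determined by their intersection numbers with a triangulation. The numbers that occur are the non-negative integers that satisfy the triangle inequalities and have even sum in each triangle.

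The second concerns Dehn twists $\tau_k$ along disjoint, non-isotopic, non-contractible loops $\zeta_k$. If $\tau=\prod_k\tau_k^{e_k}$ with all $e_k>0$, then
\begin{equation}\label{eq:twist}
i(\tau^N\lambda,\mu)=N\sum_k e_k\,i(\lambda,\zeta_k)\,i(\zeta_k,\mu)+O(1)\qquad(N\to\infty),
\end{equation}
and the same holds with $\tau^N$ applied to $\mu$. See \cite[Proposition 3.4]{FM}, whose proof by the bigon criterion applies equally to arcs.

By \eqref{eq:bound}, every family $\mu$ satisfies $\deg_\mu(fg)\le\deg_\mu f+\deg_\mu g$.

\begin{lem}\label{lem:valuation}
If $\mu$ is a lamination, then $\deg_\mu(fg)=\deg_\mu f+\deg_\mu g$ for all non-zero $f,g\in\sS_\Sigma$.
\end{lem}

\begin{proof}
Discard trivial components. First suppose that $\mu$ consists of arcs. It is then a non-negative combination of the members of a maximal system $H$ of disjoint, non-isotopic, non-trivial $\mathcal X$-arcs. This system cuts $\Sigma$ into hexagons and half-discs, the latter containing one marked point each. After each boundary interval is collapsed to a point, $H$ is a triangulation. So a multicurve $\lambda$ is determined by the vector $\mathbf i(\lambda)=(i(\lambda,\gamma))_{\gamma\in H}$.

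Superpose $\lambda$ and $\lambda'$ in normal position, with no crossings in the half-discs. Expand each hexagon in crossingless matchings. Exactly one matching has no arc returning to the side on which it starts. Modulo matchings with a returning arc, crossing two adjacent strands next to a side multiplies a tangle by $q^{\pm1}$. Such crossings reorder the endpoints on each side, and they turn the superposed tangle into that one matching. Its coefficient is therefore a unit.

Returning arcs can be removed by isotopy, or else they give a trivial loop or a monogon. Hence $[\lambda][\lambda']$ is a unit times the multicurve with vector $\mathbf i(\lambda)+\mathbf i(\lambda')$, plus multicurves whose vectors are smaller in the coordinatewise order. Order the vectors first by $i(\cdot,\mu)$ and then lexicographically. Leading terms multiply, which proves the lemma in this case.

In general write $\mu=\mu_0\cup\bigcup_k m_k\zeta_k$, where $\mu_0$ consists of arcs and the $\zeta_k$ are distinct loops. Take $H$ as above for $\mu_0$. Put $n_k=i(\zeta_k,H)>0$, $n=\prod_kn_k$ and $e_k=m_kn/n_k$. Then $\mu_N=Nn\mu_0\cup\tau^NH$ is a lamination consisting of arcs. By \eqref{eq:twist},
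\[
\deg_{\mu_N}f=Nn\deg_\mu f+O(1)
\]
for each fixed $f$. Apply the first case to $\mu_N$, divide by $Nn$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
After multiplying by a boundary monomial, we may assume $f\in\sS_\Sigma$. Choose a monomial $m$ in the arcs of $\tri$ such that $mf$ is a polynomial in these arcs. Its monomials are multicurves, so
\begin{equation}\label{eq:v}
v_{\tri,\mu}(f)=\deg_\mu(mf)-\deg_\mu m\le\deg_\mu f .
\end{equation}
By Lemma~\ref{lem:valuation}, equality holds when $\mu$ is a lamination.

For an arbitrary family $\mu$, the numbers $(i(\alpha,\mu))_{\alpha\in\tri}$ are sums of normal coordinates. They are thus the normal coordinates of a lamination $\mu_\tri$, and
\[
v_{\tri,\mu}=v_{\tri,\mu_\tri}=\deg_{\mu_\tri}.
\]
By \eqref{eq:v}, we have $i(\lambda,\mu_\tri)\le i(\lambda,\mu)$ for every multicurve $\lambda$. Applied to the arcs of one fixed triangulation, this shows that only finitely many laminations $\mu_\tri$ occur.

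Choose a multicurve $\lambda$ of $f$ with $i(\lambda,\mu)=\deg_\mu f$. Let $\tri_0$ contain the arcs of $\lambda$, and let $\tau$ be the product of the twists along its distinct loops $\zeta_k$. The triangulations $\tri_N=\tau^N\tri_0$ all contain the arcs of $\lambda$. For infinitely many $N$, the lamination $\mu_{\tri_N}$ is one and the same, say $\mu'$.

For these $N$ and all $\alpha\in\tri_0$, we have $i(\tau^N\alpha,\mu')=i(\tau^N\alpha,\mu)$. Sum over $\alpha$, divide by $N$, and use \eqref{eq:twist}:
\[
\sum_k i(\tri_0,\zeta_k)\bigl(i(\zeta_k,\mu)-i(\zeta_k,\mu')\bigr)=0 .
\]
Each bracket is non-negative and each $i(\tri_0,\zeta_k)$ is positive, so every bracket vanishes. The arcs of $\lambda$ also meet $\mu$ and $\mu'$ equally often, since they belong to $\tri_N$. Hence
\[
v_{\tri_N,\mu}(f)=\deg_{\mu'}f\ge i(\lambda,\mu')=i(\lambda,\mu)=\deg_\mu f .
\]
Together with \eqref{eq:v}, this proves the proposition.
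\end{proof}

\end{document}
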